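# Spectral subspaces of self-adjoint extensions, and a conjecture of Luger and Reiffenstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luger and Reiffenstein characterised the real eigenvalues of the extension in Krein's formula by matching the generalised values of the $Q$-function and the parameter at a point. Under the same hypotheses, we replace the point by an arbitrary compact set $K\subset\mathbb R$. We recover the whole spectral subspace of $K$, together with its operator and its inner product. Approach from the upper half-plane alone suffices in general exactly when $K$ has measure zero. At a point we obtain all Jordan chains from explicit functions. We also prove the conjecture of Luger and Reiffenstein, in a sharp quantitative form.

## 1. Results

### 1.1. Setting

Let $\mathcal G$ be a Hilbert space of any dimension. The class $\mathcal N(\mathcal G)$ consists of the $\mathcal B(\mathcal G)$-valued functions $Q$, meromorphic on $\mathbb C\setminus\mathbb R$ with $Q(\bar\lambda)=Q(\lambda)^*$, whose kernel
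$$N_Q(\lambda,\mu)=\frac{Q(\lambda)-Q(\mu)^*}{\lambda-\bar\mu},\qquad N_Q(\lambda,\bar\lambda)=Q'(\lambda),$$
has a finite number $\kappa(Q)$ of negative squares. We call $Q$ *regular* if one of its values is boundedly invertible.

Our hypotheses are those of [LR, Theorem 4.1]. Let $S$ be a simple closed symmetric operator in a Pontryagin space $\Pi$. Let $A$ be a self-adjoint extension of $S$ in $\Pi$, with defect family $\gamma$ and $Q$-function $m\in\mathcal N(\mathcal G)$. Let $\tau\in\mathcal N(\mathcal G)$ be such that $m+\tau$ is regular. Let $\tilde A$ be the self-adjoint extension of $S$ in a Pontryagin space $\tilde\Pi\supset\Pi$ with
$$P_\Pi(\tilde A-\lambda)^{-1}|_\Pi=(A-\lambda)^{-1}-\gamma(\lambda)(m(\lambda)+\tau(\lambda))^{-1}\gamma(\bar\lambda)^+. \tag{1}$$
We take it $\Pi$-minimal: $\Pi$ and the spaces $(\tilde A-\lambda)^{-1}\Pi$ span a dense subspace of $\tilde\Pi$.

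For sets of pairs we write
$$-X=\{(f;-g):(f;g)\in X\},\qquad X+Y=\{(f;g+h):(f;g)\in X,\ (f;h)\in Y\},$$
and $\ker X=\{f:(f;0)\in X\}$, $\operatorname{mul}X=\{g:(0;g)\in X\}$.

### 1.2. Previous results

For $\alpha\in\mathbb R$, the *generalised value* $Q(\alpha)$ of [LR] is the set of nontangential limits at $\alpha$ of pairs $(f(\lambda);Q(\lambda)f(\lambda))$. Here $f$ is holomorphic in $\mathbb C^+$ near $\alpha$, and
$$I_Q[f](\lambda):=(N_Q(\lambda,\lambda)f(\lambda),f(\lambda))$$
must stay bounded nontangentially. The main theorem of [LR] is a linear bijection
$$\ker(\tilde A-\alpha)\cong m(\alpha)\cap-\tau(\alpha). \tag{2}$$
Defect one was treated by Behrndt and Luger [BeL]. As reported in [LR], Hassi has a similar unpublished result for Hilbert spaces.

**Conjecture** [LR, §4.4]. *A real point $\alpha$ is an eigenvalue of $\tilde A$ if and only if $\operatorname{mul}m(\alpha)\cap\operatorname{mul}\tau(\alpha)\ne\{0\}$ or $\ker(m+\tau)(\alpha)\ne\{0\}$.*

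This was known for scalar functions [BeL], and for functions that are locally of Herglotz–Nevanlinna type at $\alpha$ [LR].

Other parts of the spectrum have been studied in related settings.

- Boundary values of a single Weyl function in a Hilbert space describe the point and absolutely continuous spectrum, and under additional assumptions the singular continuous spectrum [BMN].
- Singular spectral multiplicities are known for generic couplings of finitely many systems with scalar Weyl functions [SW].
- Jordan chains are characterised for the representing relation of a single function in [BoL], and for finite defect and polynomial boundary conditions in [CD].

The spectral data of $\tilde A$ are always encoded in a block function built from $(m+\tau)^{-1}$. The point of (2), and of Theorems A and B below, is that $m$ and $\tau$ are examined separately.

### 1.3. All compact sets

Let $K\subset\mathbb R$ be nonempty and compact. Write $\tilde\Pi(K)$ for the spectral subspace of $\tilde A$ belonging to $K$, defined in (P2) below. In a Hilbert space it is the range of the spectral projection of $K$. In a Pontryagin space, $K$ may contain singular critical points, and $\tilde\Pi(K)$ may be degenerate.

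A *packet* for $Q$ is a finite sum $\xi=\sum_j f_j\delta_{\lambda_j}$, where $f_j\in\mathcal G$ and the *nodes* $\lambda_j$ are nonreal points of holomorphy of $Q$. Put
$$Q\xi=\sum_jQ(\lambda_j)f_j\delta_{\lambda_j},\qquad \mathcal C\xi(z)=\sum_j\frac{f_j}{z-\lambda_j},\qquad I_Q[\xi]=\sum_{j,l}(N_Q(\lambda_j,\lambda_l)f_j,f_l).$$
Let $\mathcal O_K$ be the space of holomorphic functions $\mathbb C\setminus K\to\mathcal G$ that vanish at infinity.

**Definition.** A sequence of packets $\xi_n$ is a *directional sequence* of $Q$ for $(\phi;\psi)\in\mathcal O_K^2$ if:

1. its nodes approach $K$ nontangentially, that is, $\operatorname{dist}(\lambda,K)\le\min(\epsilon_n,M|\operatorname{Im}\lambda|)$ for every node $\lambda$ of $\xi_n$, with $M$ fixed and $\epsilon_n\to0$;
2. $\mathcal C\xi_n\to\phi$ and $\mathcal C(Q\xi_n)\to\psi$ locally uniformly on $\mathbb C\setminus K$;
3. $I_Q[\xi_n]$ is bounded.

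The *generalised value $Q(K)$* is the set of pairs that have a directional sequence. Requiring all nodes to lie in $\mathbb C^+$ defines the subset $Q^+(K)$. The *energy* $\mathcal E_Q(\phi;\psi)$ is the infimum of $\liminf I_Q[\xi_n]$ over all directional sequences for $(\phi;\psi)$.

**Theorem A.**

(a) *For every nonempty compact $K\subset\mathbb R$ there is a linear bijection*
$$\Phi:\tilde\Pi(K)\longrightarrow m(K)\cap-\tau(K).$$
*It carries the part of $\tilde A$ in $\tilde\Pi(K)$ to the operator $u(z)\mapsto zu(z)-\lim_{w\to\infty}wu(w)$. If $\Phi v=(\phi;\psi)$, then*
$$[v,v]=\mathcal E_m(\phi;\psi)+\mathcal E_\tau(\phi;-\psi).$$

(b) *If $K$ has Lebesgue measure zero, then $m(K)\cap-\tau(K)=m^+(K)\cap-\tau^+(K)$.*

(c) *For every compact $K$ of positive measure, the equality in (b) fails for some scalar Herglotz–Nevanlinna functions $m,\tau$.*

Eigenvectors correspond to the pairs $(f_0;g_0)/(z-\alpha)$. The other pairs account for Jordan chains and for both kinds of continuous spectrum. For example, inner regularity of spectral measures gives the following criterion, for any defect.

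**Corollary.** *If $\tilde\Pi$ is a Hilbert space, then $\tilde A$ has no singular spectrum in an open set $J\subset\mathbb R$ if and only if $m^+(K)\cap-\tau^+(K)=\{0\}$ for all nonempty compact null sets $K\subset J$.*

### 1.4. Jordan chains

Let $Q^{[k]}(\alpha)$ be the set of pairs $(p;q)$ of $\mathcal G$-valued polynomials of degree less than $k$ with the following property. There is a function $f$, holomorphic in $\mathbb C^+$ near $\alpha$, such that as $\lambda\to\alpha$ nontangentially,
$$f-p=o(|\lambda-\alpha|^{k-1}),\quad Qf-q=o(|\lambda-\alpha|^{k-1}),\quad (\partial\bar\partial)^jI_Q[f]=O(1)\ \ (0\le j<k). \tag{3}$$
Thus $Q^{[1]}(\alpha)=Q(\alpha)$. Fix $s>\max(\|m(w_0)\|,\|\tau(w_0)\|)$, where $w_0\in\mathbb C^+$ is a common point of holomorphy.

**Theorem B.** *For $\alpha\in\mathbb R$ and $k\ge1$ there is a linear bijection*
$$\ker(\tilde A-\alpha)^k\cong m^{[k]}(\alpha)\cap-\tau^{[k]}(\alpha)$$
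*under which $\tilde A-\alpha$ becomes multiplication by $\lambda-\alpha$ modulo $(\lambda-\alpha)^k$. If $v$ corresponds to $(p;q)$, then in (3) one can take*
$$f_m=(m+is)^{-1}(isp+q),\qquad f_\tau=(\tau+is)^{-1}(isp-q),$$
*and, with a nontangential limit,*
$$[v,v]=\frac1{((k-1)!)^2}\lim_{\lambda\to\alpha}(\partial\bar\partial)^{k-1}\big(I_m[f_m]+I_\tau[f_\tau]\big)(\lambda).$$

The bijection for $k=1$ is (2). The proof adapts the method of [BoL].

### 1.5. The conjecture

For $\alpha\in\mathbb R$ put
$$d=\dim\ker(\tilde A-\alpha),\qquad n_0=\dim\ker(m+\tau)(\alpha),$$
$$n_\infty=\dim\big(\operatorname{mul}m(\alpha)\cap\operatorname{mul}\tau(\alpha)\big),\qquad \nu=\kappa(m)+\kappa(\tau)-\kappa(m+\tau).$$

**Theorem C.** *The conjecture is true. More precisely:*

(a) *The intersection of $m(\alpha)+\tau(\alpha)$ and $(m+\tau)(\alpha)$ has codimension at most $\min(n_\infty,\nu)$ in each of them. The two relations differ for at most $\nu$ real points $\alpha$.*

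(b) *We have*
$$d\ge n_\infty,\qquad |d-n_\infty-n_0|\le\min(n_\infty,\nu). \tag{4}$$
*If $d$ or $n_\infty+n_0$ is infinite, the second inequality means that both are.*

(c) *Every quadruple of nonnegative integers satisfying (4) occurs for rational matrix functions $m,\tau$.*

## 2. Preliminaries

The letter $M$ denotes constants that may change from line to line. Norms in Pontryagin spaces come from a fixed fundamental decomposition. We use three groups of standard facts.

**(P1) Realisations** (see [LR, §2] and the references there). Each $Q\in\mathcal N(\mathcal G)$ has a minimal realisation. This consists of a self-adjoint relation $A_Q$ with resolvent $R_Q$ in a Pontryagin space $\Pi_Q$ of index $\kappa(Q)$, and operators $\gamma_Q(z):\mathcal G\to\Pi_Q$ whose ranges span a dense subspace, with
$$\gamma_Q(z)-\gamma_Q(w)=(z-w)R_Q(z)\gamma_Q(w),\qquad \gamma_Q(w)^+\gamma_Q(z)=N_Q(z,w).$$
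For $m$ we use $(\Pi,A,\gamma)$. A regular $Q$ is boundedly invertible at all but finitely many nonreal points. A matrix Herglotz–Nevanlinna function with positive definite imaginary part is the $Q$-function of a simple symmetric operator.

**(P2) Spectral functions** [La, DS]. Let $H$ be a self-adjoint relation with $\rho(H)\ne\emptyset$ in a Pontryagin space. Its nonreal spectrum is finite. So is the set of its real eigenvalues that have a nonpositive eigenvector; call these *critical*. A finite union $\Delta$ of compact intervals with noncritical endpoints is called *admissible*. It has a self-adjoint spectral projection $E(\Delta)$ reducing $H$, with these properties:

- The part of $H$ in $\operatorname{ran}E(\Delta)$ is a bounded operator $H_\Delta$ with spectrum in $\Delta$. There is a real polynomial $\omega_0\ne0$ with $[\omega_0(H_\Delta)x,x]\ge0$ for all $x\in\operatorname{ran}E(\Delta)$.
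- The part of $H$ in $\ker E(\Delta)$ has no spectrum in the interior of $\Delta$.
- If $\Delta$ contains no critical point, then $\operatorname{ran}E(\Delta)$ is a Hilbert space.
- For small $\delta>0$, with a strong principal value at the real axis,
$$\frac1{2\pi i}\,\mathrm{p.v.}\oint_{\partial(\Delta\times[-\delta,\delta])}(\lambda-H)^{-1}d\lambda=E(\Delta)-\tfrac12E(\partial\Delta). \tag{5}$$

The *spectral subspace* of $K$ is the intersection of the spaces $\operatorname{ran}E(\Delta)$ over all admissible neighbourhoods $\Delta$ of $K$. On it, $H$ acts as a bounded operator with spectrum in $K$.

**(P3) Geometry** [IKL]. If $[x_n,x_n]$ is bounded and $[x_n,u]$ converges for all $u$ in a total set, then $x_n$ converges weakly to some $x$, and $[x,x]\le\liminf[x_n,x_n]$. An isometry between Pontryagin spaces with dense domain and dense range extends to a unitary operator.

For a closed subspace $L$, the space $N_0=L\cap L^\perp$ is finite-dimensional, and $L+L^\perp=N_0^\perp$. The quotient $L/N_0$ is a Pontryagin space. Its index plus $\dim N_0$ is at most the index of the whole space.

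### 2.1. Boundary pairs

For $v\in\Pi_Q$ and nonreal $z\in\rho(A_Q)$, put $\hat v(z)=\gamma_Q(\bar z)^+v$. By (P1), the map $v\mapsto\hat v$ is injective, and
$$\widehat{\gamma_Q(w)f}(z)=\frac{Q(z)-Q(w)}{z-w}f,\qquad \widehat{R_Q(w)v}(z)=\frac{\hat v(z)-\hat v(w)}{z-w}. \tag{6}$$
Let $\Gamma_Q$ be the closed linear space of all $(v,v';f,g)\in\Pi_Q^2\times\mathcal G^2$ such that
$$\hat v'(z)-z\hat v(z)=g-Q(z)f\quad\text{for all } z. \tag{7}$$
Fix a nonreal $w\in\rho(A_Q)$ and put $h=v'-wv$. Then (7) is equivalent to
$$v=R_Q(w)h+\gamma_Q(w)f,\qquad g=Q(w)f+\hat h(w). \tag{8}$$
Indeed, the second equation is (7) at $z=w$. Subtracting it from (7) and dividing by $z-w$ gives the first, by (6). These steps are reversible. In particular,
$$(v,wv;f,g)\in\Gamma_Q\iff v=\gamma_Q(w)f\ \text{ and }\ g=Q(w)f. \tag{9}$$

### 2.2. Couplings

We use the coupling method; compare [DHMS, BeL]. Let $Q_1+Q_2$ be regular. The *coupling* $H$ of $Q_1$ and $Q_2$ is the relation in $\Pi_{Q_1}\oplus\Pi_{Q_2}$ consisting of all $(v;v')$ for which there are $f,g$ with
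$$(v_1,v_1';f,g)\in\Gamma_{Q_1},\qquad (v_2,v_2';f,-g)\in\Gamma_{Q_2}.$$
Put $R=R_{Q_1}\oplus R_{Q_2}$ and $\boldsymbol\gamma(w)f=(\gamma_{Q_1}(w)f,\gamma_{Q_2}(w)f)$. For all but finitely many nonreal $w$, equations (8) give
$$f=-(Q_1(w)+Q_2(w))^{-1}\boldsymbol\gamma(\bar w)^+(v'-wv),$$
$$(H-w)^{-1}=R(w)-\boldsymbol\gamma(w)(Q_1(w)+Q_2(w))^{-1}\boldsymbol\gamma(\bar w)^+.$$
Hence $H$ is self-adjoint, and $\beta_H(v;v'):=(f;g)$ defines a bounded linear map $H\to\mathcal G^2$.

The coupling of $m$ and $\tau$ satisfies (1). It is also $\Pi$-minimal. Indeed, $\gamma(\bar w)$ is injective, so $\gamma(\bar w)^+$ has dense range, and the second components of $(H-w)^{-1}\Pi$ are dense in $\operatorname{ran}\gamma_\tau(w)$. A $\Pi$-minimal relation is determined by its compressed resolvent up to unitary equivalence (see [LR, proof of Theorem 4.1]). **We therefore identify $\tilde A$ with the coupling of $m$ and $\tau$.**

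We also need an auxiliary coupling, namely the self-adjoint dilation of a dissipative extension. Let $\iota(\lambda)=\pm isI$ for $\lambda\in\mathbb C^\pm$. Its minimal realisation is multiplication by $t$ in $L^2(\mathbb R,\frac s\pi dt;\mathcal G)$, with $\gamma_\iota(w)f=f/(t-w)$. For $Q\in\{m,\tau\}$, the function $Q+\iota$ is regular by the choice of $s$. Let $D$ be the coupling of $Q$ and $\iota$.

**Lemma 1.** *$D$ has no real eigenvalue. Consequently $\operatorname{ran}E_D(\Delta)$ is a Hilbert space for every compact interval $\Delta$, and $(\lambda-\alpha)(D-\lambda)^{-1}\to0$ strongly as $\lambda\to\alpha\in\mathbb R$ nontangentially.*

*Proof.* Let $(y;\alpha y)\in D$ have boundary pair $(f;g)$. By (8), $(t-\alpha)y_2(t)=f$ almost everywhere. Since $y_2\in L^2$, we get $f=0$ and $y_2=0$, and then $g=0$. Now (7) gives $y_1=0$. The remaining claims follow from (P2) and the Hilbert space spectral theorem. ∎

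## 3. Proof of Theorem A

Let $B$ be the part of $\tilde A$ in $\tilde\Pi(K)$. We first construct functions that tend to $1$ off $K$ but asymptotically annihilate $B$.

### 3.1. Cut-off functions

**Lemma 2.** *There is a monic polynomial $\omega$, with all its zeros in $K$, such that $\|(\omega\chi)(B)\|\le M\sup_K|\chi|$ for all $\chi$ holomorphic near $K$.*

*Proof.* We use Krein's iteration of the Cauchy–Schwarz inequality. Fix an admissible neighbourhood $\Delta$ of $K$ and take $\omega_0$ from (P2). On $\operatorname{ran}E(\Delta)$, the form $[\omega_0(\tilde A_\Delta)x,y]$ is nonnegative. Its seminorm satisfies $|x|\le M\|x\|$, and Cauchy–Schwarz gives $\|\omega_0(\tilde A_\Delta)x\|\le M|x|$.

Put $\chi^\#(z)=\overline{\chi(\bar z)}$. The operator $T=(\chi^\#\chi)(B)$ is symmetric for this form on $\tilde\Pi(K)$. So for $x\in\tilde\Pi(K)$,
$$|\chi(B)x|^2\le|Tx|\,|x|,\qquad |Tx|\le|T^{2^j}x|^{2^{-j}}|x|^{1-2^{-j}}.$$
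The spectral radius of $T$ is at most $\sup_K|\chi|^2$. Letting $j\to\infty$ gives $|\chi(B)x|\le|x|\sup_K|\chi|$. This proves the estimate with $\omega_0$ in place of $\omega$. Factors of $\omega_0$ without zeros in $K$ can be absorbed into $\chi$. ∎

The next lemma is a variant of Fatou's construction of peak functions.

**Lemma 3.** *There are finite sets $Z_n\subset\{t\pm ir:t\in K,\ 0<r\le1/n\}$ and functions $\theta_n$, holomorphic on $(\mathbb C\cup\{\infty\})\setminus Z_n$, such that*

- $\theta_n(\infty)=1$ *and* $|\theta_n|\le1$ *on* $\mathbb R$;
- $\theta_n\to1$ *uniformly outside each complex neighbourhood of* $K$;
- $\|\theta_n(B)\|\to0$.

*If $K$ has measure zero, one can take $Z_n\subset\mathbb C^+$.*

*Proof.* Cover $K$ by finitely many intervals $[t_j-r_j,t_j+r_j]$ with $t_j\in K$ and $r_j>0$. We can arrange $\sum r_j^2\le n^{-2}$, because $O(1/r)$ intervals of radius $r$ suffice. Put
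$$h_n(z)=\sum_j\frac{r_j^2}{r_j^2+(z-t_j)^2}.$$
If $K$ has measure zero, arrange instead $\sum r_j\le n^{-2}$, and put
$$h_n(z)=\sum_j\frac{r_j}{r_j+i(z-t_j)}.$$
In this second case the poles $t_j+ir_j$ lie in $\mathbb C^+$.

In both cases $\operatorname{Re}h_n\ge0$ on $\mathbb R$ and $\operatorname{Re}h_n\ge\frac12$ on $K$. Also $h_n=O(n^{-2})$ uniformly outside each neighbourhood of $K$. Define
$$\theta_n(z)=\frac{\omega(z)}{\omega(z-i/n)}\,e^{-nh_n(z)}.$$
The first two properties follow because the zeros of $\omega$ lie in $K$. Lemma 2 gives $\|\theta_n(B)\|\le Mn^{\deg\omega}e^{-n/2}\to0$. ∎

### 3.2. The map $\Phi$

Define bounded operators $F,G:\tilde\Pi(K)\to\mathcal G$ by $(Fv;Gv)=\beta_{\tilde A}(v;Bv)$, and set
$$\Phi v(z)=\big(F(z-B)^{-1}v;\ G(z-B)^{-1}v\big).$$
Then $\Phi v\in\mathcal O_K^2$, and $\Phi Bv(z)=z\Phi v(z)-\lim_{w\to\infty}w\Phi v(w)$.

Let $v\in\tilde\Pi$ be arbitrary and put $r=(\lambda-\tilde A)^{-1}v$. For all but finitely many nonreal $\lambda$, equations (8) show that $\beta_{\tilde A}(r;\lambda r-v)$ is the unique solution $(\phi(\lambda);\psi(\lambda))$ of
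$$m(\lambda)\phi(\lambda)-\psi(\lambda)=\hat v_1(\lambda),\qquad \tau(\lambda)\phi(\lambda)+\psi(\lambda)=\hat v_2(\lambda). \tag{10}$$
For $v\in\tilde\Pi(K)$ this pair is $\Phi v(\lambda)$. Hence $\Phi$ is injective.

**Proposition 4.** *Every $(\phi;\psi)\in m(K)\cap-\tau(K)$ equals $\Phi v$ for some $v\in\tilde\Pi(K)$. Moreover $[v_1,v_1]\le\mathcal E_m(\phi;\psi)$ and $[v_2,v_2]\le\mathcal E_\tau(\phi;-\psi)$.*

*Proof.* For a packet $\xi$ put $\gamma_Q\xi=\sum\gamma_Q(\lambda_j)f_j$. By (P1) and (6),
$$[\gamma_Q\xi,\gamma_Q\xi]=I_Q[\xi],\qquad \widehat{\gamma_Q\xi}=Q\,\mathcal C\xi-\mathcal C(Q\xi).$$
Let $\xi_n$ be any directional sequence of $m$ for $(\phi;\psi)$. By (P3), $\gamma_m\xi_n$ converges weakly to a vector $v_1$ with $\hat v_1=m\phi-\psi$, and $[v_1,v_1]\le\liminf I_m[\xi_n]$. The vector $v_1$ does not depend on the sequence. The same argument for $\tau$ gives $v_2$. Thus $v=(v_1,v_2)$ satisfies (10) and both energy inequalities.

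It remains to show that (10), with $\phi,\psi\in\mathcal O_K$, forces $v\in\tilde\Pi(K)$. Put $r(\lambda)=(\lambda-\tilde A)^{-1}v$ and fix a nonreal $z\in\rho(A)$. By (7),
$$\gamma_m(\bar z)^+r_1(\lambda)=\frac{\hat v_1(z)+\psi(\lambda)-m(z)\phi(\lambda)}{\lambda-z}.$$
The numerator vanishes at $\lambda=z$. So the right side is holomorphic in $\lambda\in\mathbb C\setminus K$, and it equals $\hat v_1(z)/\lambda+O(\lambda^{-2})$ at infinity.

Let $\Delta$ be an admissible neighbourhood of $K$, and put $u=(E(\Delta)-\frac12E(\partial\Delta))v$. Integrating over the contour in (5) gives $\hat u_1(z)=\hat v_1(z)$. Likewise $\hat u_2=\hat v_2$. Hence $v=u\in\operatorname{ran}E(\Delta)$ for every such $\Delta$. ∎

The converse is the main step.

**Proposition 5.** *Let $v\in\tilde\Pi(K)$ and $\Phi v=(\phi;\psi)$. Then $m$ has a directional sequence $\xi_n$ for $(\phi;\psi)$ with $\gamma_m\xi_n\to v_1$ in norm. If $K$ has measure zero, its nodes can be taken in $\mathbb C^+$. The same holds for $\tau$, $(\phi;-\psi)$ and $v_2$.*

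*Proof.* We treat $m$; the proof for $\tau$ is identical. Fix a compact set $K'\subset\mathbb C\setminus K$ and $\epsilon>0$. By minimality we can write
$$v_1=\sum_j\gamma_m(\mu_j)a_j+u,\qquad\|u\|<\epsilon,$$
with finitely many nonreal $\mu_j$ and vectors $a_j\in\mathcal G$.

*Step 1: producing defect vectors.* Let $D$ be the coupling of $m$ and $\iota$. Put $Wx=(x_1,Fx,Gx)$ for $x\in\tilde\Pi(K)$, and $y(\lambda)=(\lambda-D)^{-1}(u,0)$. Define three functions with values in $\Pi\times\mathcal G^2$:
$$\sigma_1(\lambda)=W(\lambda-B)^{-1}v,\qquad \sigma_2(\lambda)=\sum_j\frac{(\gamma_m(\mu_j)a_j,\ a_j,\ m(\mu_j)a_j)}{\lambda-\mu_j},$$
$$\sigma_3(\lambda)=\big(y_1(\lambda),\ \beta_D(y(\lambda);\lambda y(\lambda)-(u,0))\big).$$
Each has the form $(x,f,g)$ with $(x,\lambda x-b;f,g)\in\Gamma_m$. The vector $b$ is $v_1$, $v_1-u$ and $u$, respectively. By (9), there is therefore a function $f$ with
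$$\sigma(\lambda):=\sigma_1(\lambda)-\sigma_2(\lambda)-\sigma_3(\lambda)=\big(\gamma_m(\lambda)f(\lambda),\ f(\lambda),\ m(\lambda)f(\lambda)\big). \tag{11}$$
All these functions are holomorphic at every nonreal point close enough to $\mathbb R$.

*Step 2: contour integrals.* Take $\theta_n$ and $Z_n$ from Lemma 3. Choose disjoint closed discs centred at the points $\zeta\in Z_n$, of radius at most $|\operatorname{Im}\zeta|/2$. Let $\Sigma_n$ be their positively oriented boundary. On $\Sigma_n$ we have
$$\operatorname{dist}(\lambda,K)\le\min(2/n,\ 3|\operatorname{Im}\lambda|). \tag{12}$$
For large $n$, the discs avoid $K'$ and each $\sigma_l$ is holomorphic on them. Write
$$\langle\chi,\sigma\rangle=\frac1{2\pi i}\oint_{\Sigma_n}\chi(\lambda)\sigma(\lambda)\,d\lambda,\qquad \chi_{n,z}(\lambda)=\frac{\theta_n(\lambda)-\theta_n(z)}{z-\lambda}\quad(z\in K').$$
Let $\chi$ be holomorphic on $(\mathbb C\cup\{\infty\})\setminus Z_n$, and let $T$ be a bounded operator with spectrum outside the discs. Cauchy's theorem gives
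$$\langle\chi,(\lambda-T)^{-1}\rangle=\chi(\infty)-\chi(T). \tag{13}$$
Lemma 3 now yields, uniformly for $z\in K'$,
$$\langle\theta_n,\sigma_1\rangle=W(1-\theta_n(B))v\to Wv,$$
$$\langle\chi_{n,z},\sigma_1\rangle=W(z-B)^{-1}(\theta_n(z)-\theta_n(B))v\to\sigma_1(z).$$
Since $\theta_n\to1$ locally uniformly off $K$, formula (13) with $T=\mu_j$ gives $\langle\theta_n,\sigma_2\rangle\to0$ and $\langle\chi_{n,z},\sigma_2\rangle\to0$, again uniformly on $K'$.

*Step 3: the third term is small.* Fix a compact interval $\Delta$ and a bounded open rectangle $U\supset K$ with $\overline U\cap\mathbb R\subset\operatorname{int}\Delta$ and $\overline U\setminus\mathbb R\subset\rho(D)$. Splitting $(u,0)$ by $E_D(\Delta)$ gives
$$\sigma_3(\lambda)=W'(\lambda-D_\Delta)^{-1}E_D(\Delta)(u,0)+\sigma_4(\lambda).$$
Here $W'x=(x_1,\beta_D(x;D_\Delta x))$ is bounded. The function $\sigma_4$ is holomorphic near $\overline U$, with $\|\sigma_4\|\le M\|u\|$ on $\overline U$.

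By Lemma 1, $D_\Delta$ is self-adjoint in a Hilbert space. For large $n$ the discs lie in $U$. Apply (13) to the first term, and move the contour to $\partial U$ in the second. For $\chi$ as in (13), this gives
$$\|\langle\chi,\sigma_3\rangle\|\le M\epsilon\sup_{\mathbb R\cup\partial U}|\chi|,$$
with $M$ independent of $n$ and $\epsilon$.

Let $\delta=\frac12\operatorname{dist}(K,K')$. For large $n$ we have $|\theta_n|\le2$ on $\mathbb R\cup\partial U$ and on the closed $\delta$-neighbourhood of $K'$. Hence $|\chi_{n,z}|\le4/\delta$ on $\mathbb R\cup\partial U$. This is immediate where $|\lambda-z|\ge\delta$, and follows from the maximum principle where $|\lambda-z|<\delta$.

Combining Steps 2 and 3, for all large $n$ we have
$$\|\langle\theta_n,\sigma\rangle-Wv\|+\sup_{z\in K'}\|\langle\chi_{n,z},\sigma\rangle-\sigma_1(z)\|\le M_{K'}\epsilon, \tag{14}$$
where $M_{K'}$ does not depend on $\epsilon$.

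*Step 4: discretisation.* Fix such an $n$, as large as we please. In $\langle\chi_{n,z},\sigma\rangle$ we may replace $\chi_{n,z}$ by $\theta_n(\lambda)/(z-\lambda)$, since the difference is holomorphic on the discs. For a partition of $\Sigma_n$ with points $\lambda_l$ and increments $\Delta\lambda_l$, put
$$\xi=\frac1{2\pi i}\sum_l\theta_n(\lambda_l)f(\lambda_l)\,\Delta\lambda_l\;\delta_{\lambda_l}.$$
By (11), $\gamma_m\xi$ is a Riemann sum for the first component of $\langle\theta_n,\sigma\rangle$. Similarly, $(\mathcal C\xi(z);\mathcal C(m\xi)(z))$ is a Riemann sum for the last two components of $\langle\chi_{n,z},\sigma\rangle$. The last two components of $\sigma_1$ are $(\phi;\psi)$. So for a fine partition, (14) gives
$$\|\gamma_m\xi-v_1\|+\sup_{K'}\|\mathcal C\xi-\phi\|+\sup_{K'}\|\mathcal C(m\xi)-\psi\|\le M'_{K'}\epsilon.$$

Now let $K'$ exhaust $\mathbb C\setminus K$, and at each stage choose $\epsilon$ and then $n$ so that $M'_{K'}\epsilon\to0$ and $n\to\infty$. By (12), the nodes of the resulting packets approach $K$ nontangentially. Also $I_m[\xi]\to[v_1,v_1]$. Hence they form the required directional sequence. If $K$ has measure zero, then $\Sigma_n\subset\mathbb C^+$. ∎

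Propositions 4 and 5 prove (a) and (b). In particular, they give $\mathcal E_m(\phi;\psi)=[v_1,v_1]$ and $\mathcal E_\tau(\phi;-\psi)=[v_2,v_2]$.

For (c), take $\mathcal G=\mathbb C$ and $m=\tau=\pm i$ on $\mathbb C^\pm$. A pair in $m^+(K)\cap-\tau^+(K)$ satisfies $\psi=i\phi=-\psi$, so it is zero. On the other hand, if $K$ has positive measure, then $v=(1_K,-1_K)$ is nonzero. It satisfies (10) with $\phi=0$ and $\psi=-\widehat{1_K}\in\mathcal O_K$. By the proof of Proposition 4, $v\in\tilde\Pi(K)$. So $m(K)\cap-\tau(K)\ne\{0\}$ by (a). ∎

## 4. Proof of Theorem B

**Proposition 6.** *Let $Q\in\mathcal N(\mathcal G)$, and let $s>\|Q(w_0)\|$ for some point of holomorphy $w_0\in\mathbb C^+$. Let $p=\sum_{j<k}f_j(\lambda-\alpha)^j$ and $q=\sum_{j<k}g_j(\lambda-\alpha)^j$. Then $(p;q)\in Q^{[k]}(\alpha)$ if and only if there are $u_0,\dots,u_{k-1}\in\Pi_Q$ with*
$$(u_j,\alpha u_j+u_{j-1};f_j,g_j)\in\Gamma_Q\qquad(0\le j<k,\ u_{-1}=0). \tag{15}$$
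*The $u_j$ are unique. In this case $f=(Q+is)^{-1}(isp+q)$ satisfies (3), and $(\partial\bar\partial)^jI_Q[f]\to(j!)^2[u_j,u_j]$ nontangentially for $j<k$.*

*Proof.* Uniqueness follows from (7) by induction on $j$. For holomorphic $f$, put $x=\gamma_Qf$, $x_j=x^{(j)}/j!$ and $x_{-1}=0$. Since $I_Q[f]=[x,x]$,
$$(\partial\bar\partial)^jI_Q[f]=(j!)^2[x_j,x_j]. \tag{16}$$

Suppose that $f$ satisfies (3). Differentiating $(x,\lambda x;f,Qf)\in\Gamma_Q$ gives
$$\big(x_j,\ \lambda x_j+x_{j-1};\ f^{(j)}/j!,\ (Qf)^{(j)}/j!\big)\in\Gamma_Q.$$
By Cauchy's estimates in a slightly larger sector, the last two entries tend to $f_j$ and $g_j$ for $j<k$. By (7) and induction, $\hat x_j(z)$ converges for each $z$ as $\lambda\to\alpha$. By (16) and (P3), $x_j$ converges weakly to some $u_j$. Since $\Gamma_Q$ is weakly closed, (15) follows.

Conversely, assume (15) and put $u(\lambda)=\sum_{j<k}u_j(\lambda-\alpha)^j$. Summation gives
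$$(u,\ \lambda u-(\lambda-\alpha)^ku_{k-1};\ p,q)\in\Gamma_Q.$$
Let $D$ be the coupling of $Q$ and $\iota$; Lemma 1 holds for it with the same proof. Put
$$y(\lambda)=(\lambda-\alpha)^k(D-\lambda)^{-1}(u_{k-1},0),\qquad (a;b)=\beta_D\big(y;\lambda y+(\lambda-\alpha)^k(u_{k-1},0)\big).$$
By Lemma 1, the functions $y$, $a$ and $b$ are $o(|\lambda-\alpha|^{k-1})$ nontangentially. The definition of $D$ gives
$$(u+y_1,\lambda(u+y_1);p+a,q+b)\in\Gamma_Q,\qquad (y_2,\lambda y_2;a,-b)\in\Gamma_\iota.$$
Set $f=p+a$. By (9), we have $Qf=q+b$, $\gamma_Qf=u+y_1$ and $b=-isa$. Hence $(Q+is)f=isp+q$. Cauchy's estimates give $x_j\to u_j$ in norm for $j<k$, and (16) finishes the proof. ∎

A vector $v\in\ker(\tilde A-\alpha)^k$ is the last element of a chain $v^0,\dots,v^{k-1}$ with $(v^j;\alpha v^j+v^{j-1})\in\tilde A$ and $v^{-1}=0$. Let $\Delta$ be an admissible neighbourhood of $\alpha$. The components of the chain in $\ker E(\Delta)$ vanish by induction, because $\alpha$ is a regular point there. So the chain lies in $\tilde\Pi(\{\alpha\})$, where $\tilde A$ acts as an operator. It is therefore determined by $v$.

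Assign to $v$ the polynomials with coefficients $(f_j;g_j)=\beta_{\tilde A}(v^j;\alpha v^j+v^{j-1})$. By the definition of the coupling and Proposition 6, this is a linear bijection onto $m^{[k]}(\alpha)\cap-\tau^{[k]}(\alpha)$.

Applying $\tilde A-\alpha$ shifts the chain by one place, which multiplies $(p;q)$ by $\lambda-\alpha$ modulo $(\lambda-\alpha)^k$. The formulas for $f_m$, $f_\tau$ and $[v,v]$ follow from Proposition 6, applied to each component. ∎

## 5. Proof of Theorem C

Put $Q=m+\tau$, and use $R$ and $\boldsymbol\gamma$ from §2.2. They realise $Q$ in $\tilde\Pi=\Pi_m\oplus\Pi_\tau$, in general not minimally. This realisation is also studied in [Bo]. For $v\in\tilde\Pi$ write $\hat v=\hat v_1+\hat v_2$, and define
$$L=\overline{\operatorname{span}}\bigcup_z\operatorname{ran}\boldsymbol\gamma(z),\qquad N=L^\perp=\{v:\hat v=0\},\qquad N_0=L\cap N.$$
All three spaces are invariant under every $R(w)$. By (P3), the assignment $\boldsymbol\gamma(z)f\mapsto\gamma_Q(z)f$ extends to a unitary operator $L/N_0\to\Pi_Q$. Therefore
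$$\dim N_0\le\nu,\qquad\{\hat u:u\in\Pi_Q\}=\{\hat v:v\in L\}=\{\hat v:v\in N_0^\perp\}. \tag{17}$$

**Proof of (a).** Fix a nonreal point $w$ at which $m$ and $\tau$ are holomorphic. Put
$$T=I+(w-\alpha)R(w),\qquad \Lambda(f,v)=\big(f;\ Q(w)f+(\alpha-w)\hat v(w)\big).$$
Both $T$ and $T^+$ leave $N_0$ invariant, and both have kernel $\ker(A_m\oplus A_\tau-\alpha)$. Since $N_0$ is finite-dimensional,
$$e_\alpha:=\dim(N_0\cap\ker T)=\dim N_0/TN_0=\dim N_0/T^+N_0.$$
The spaces $\ker T$ for distinct $\alpha$ are eigenspaces of $R(w)$ for distinct eigenvalues. Hence $\sum_\alpha e_\alpha\le\nu$.

We also have $e_\alpha\le n_\infty$. Indeed, let $v\in N\cap\ker T$. By (8), there are $g_1,g_2$ with $(v_1,\alpha v_1;0,g_1)\in\Gamma_m$ and $(v_2,\alpha v_2;0,g_2)\in\Gamma_\tau$. Then $\hat v_j(z)=g_j/(\alpha-z)$, and $\hat v=0$ gives $g_2=-g_1$. By Proposition 6, $v\mapsto g_1$ maps $N\cap\ker T$ injectively into $\operatorname{mul}m(\alpha)\cap\operatorname{mul}\tau(\alpha)$.

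It remains to bound both codimensions by $e_\alpha$. Proposition 6 with $k=1$ and equations (8) give
$$m(\alpha)+\tau(\alpha)=\Lambda X,\qquad X=\{(f,v):Tv=\boldsymbol\gamma(w)f\}.$$
If $\Lambda(f,v)=(f;g)$, then (6) gives
$$(z-w)\,\big(Tv-\boldsymbol\gamma(w)f\big)^{\wedge}(z)=(z-\alpha)\hat v(z)-Q(z)f+g.$$
Together with (7), (17) and Proposition 6, this shows that
$$Q(\alpha)=\Lambda Y=\Lambda Y',$$
where
$$Y=\{(f,v):v\in L,\ Tv-\boldsymbol\gamma(w)f\in N_0\},\qquad Y'=\{(f,v):v\in N_0^\perp,\ Tv-\boldsymbol\gamma(w)f\in N\}.$$

For $(f,v)\in X$ and $x\in N_0$ we have $[v,T^+x]=[\boldsymbol\gamma(w)f,x]=0$. So the requirement $v\perp N_0$ imposes at most $e_\alpha$ linear conditions on $X$. When it holds, $(f,v)\in Y'$. Thus $\Lambda X\cap Q(\alpha)$ has codimension at most $e_\alpha$ in $\Lambda X$.

On $Y$, the requirement $Tv-\boldsymbol\gamma(w)f\in TN_0$ imposes at most $e_\alpha$ linear conditions. When it holds, choose $x\in N_0$ with $T(v-x)=\boldsymbol\gamma(w)f$. Since $\hat x=0$, we get $\Lambda(f,v)=\Lambda(f,v-x)\in\Lambda X$. Thus the intersection also has codimension at most $e_\alpha$ in $Q(\alpha)$. This proves (a).

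**Proof of (b) and of the conjecture.** The map $(f;g)\mapsto f$ sends $m(\alpha)\cap-\tau(\alpha)$ onto $\ker(m(\alpha)+\tau(\alpha))$, and its kernel has dimension $n_\infty$. By (2),
$$d=n_\infty+\dim\ker(m(\alpha)+\tau(\alpha)).$$
By (a), the spaces $\ker(m(\alpha)+\tau(\alpha))$ and $\ker Q(\alpha)$ have a common subspace of codimension at most $\min(n_\infty,\nu)$ in each. This gives (4).

If $n_\infty>0$, then $d>0$. If $n_\infty=0$, then $d=n_0$. Hence $d>0$ if and only if $n_\infty>0$ or $n_0>0$, which is the conjecture.

**Proof of (c).** Take $\alpha=0$. Consider the following examples; the last two are variants of examples in [LR, §4.4].

| | $m$ | $\tau$ | $(d,n_\infty,n_0,\nu)$ |
|---|---|---|---|
| I | $\lambda$ | $0$ | $(1,0,1,0)$ |
| II | $-1/\lambda$ | $-1/\lambda$ | $(1,1,0,0)$ |
| III | $1-1/(\lambda-1)$ | $1/(\lambda-1)$ | $(0,0,0,1)$ |
| IV | $\lambda-1/\lambda$ | $1/\lambda$ | $(1,1,1,1)$ |
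| V | $\begin{pmatrix}-1/\lambda&1\\1&\lambda\end{pmatrix}$ | $\begin{pmatrix}1/\lambda&0\\0&0\end{pmatrix}$ | $(2,1,0,1)$ |

Each $m$ is a $Q$-function by (P1), and each $m+\tau$ is regular. For a scalar rational function, the generalised value is the graph of its value at a point of holomorphy, and $\{0\}\times\mathbb C$ at a pole. This gives rows I–IV. In row V, the functions $f(\lambda)=(a\lambda,b)$ show that $m(0)$ and $\tau(0)$ both contain $\{((0,b);(a,0)):a,b\in\mathbb C\}$. Both equal this space, because generalised values are symmetric relations [LR, §3.2]. The sum $m+\tau$ has no negative squares, and is holomorphic and invertible at $0$.

All four numbers add under direct sums. Given a quadruple satisfying (4), put $r=d-n_\infty-n_0$.

- If $r\ge0$, take $n_0$, $n_\infty-r$, $\nu-r$ and $r$ copies of I, II, III and V, respectively.
- If $r<0$, then $|r|\le n_0$, since $d\ge n_\infty$. Take $n_0-|r|$, $n_\infty-|r|$, $\nu-|r|$ and $|r|$ copies of I, II, III and IV, respectively.

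The zero quadruple is given by $m=\lambda+1$ and $\tau=0$. ∎
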